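\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\BB{\mathbb{B}}
\newcommand\one{\mathbf{1}}
\newcommand\bU{\mathbf{U}}
\newcommand\cH{\mathcal{H}}
\newcommand\cS{\mathcal{S}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\AH{\widehat{H}}
\newcommand\up{{\uparrow}}
\newcommand\down{{\downarrow}}
\newcommand\sR{\mathsf{R}}
\newcommand\sfa{\mathsf{a}}
\newcommand\sfb{\mathsf{b}}
\newcommand\Mod{\text{-}\mathrm{Mod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
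\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title[Heisenberg categories and shifted quantum loop algebras]{Howe duality between Heisenberg categories and shifted quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for generic $q$, the quantum Heisenberg category of central charge $k$ is Howe dual to the quantum loop algebra of $\mathfrak{gl}_{m+n}$ shifted by $k$ at the $m$-th node. In every rank, polynomial modules over the shifted algebra are the same as modules over an idempotent truncation of the Heisenberg category. In the limit of large rank the two module categories are equivalent, and generalized cyclotomic quotients correspond to truncations. The results hold for the quantum Frobenius Heisenberg category of any symmetric Frobenius algebra carrying a suitable $R$-matrix, with a Frobenius analogue of the shifted quantum loop algebra on the other side.
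\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and let $z,t\in\kk^\times$. For a symmetric Frobenius algebra $A$ and an integer $k$, Brundan, Savage and Webster \cite{BSW} introduced the \emph{quantum Frobenius Heisenberg category} $\Heis_k(A;z,t)$. Taking $A=\kk$ gives the quantum Heisenberg category of \cite{BSW-qheis}, a descendant of the category of Khovanov \cite{Kho}. For $A=\kk$ and $k=0$, this category is tied to the quantum group $U_q(\mathfrak{gl}_n)$, and the introduction of \cite{BSW} anticipates a Frobenius version of $U_q(\mathfrak{gl}_n)$ to go with $\Heis_0(A;z,t)$. In this paper, we find a quantum group to go with every central charge. It is a quantum loop algebra that is \emph{shifted}, in the sense of \cite{FT}, and \emph{the central charge is the shift}.

The input is a pair of \emph{admissible Hecke modules} $U,V$. These are $A$-modules equipped with a solution of the Yang--Baxter equation obeying the Frobenius skein relation; see Section~\ref{sec:hecke}. From them we define an algebra $\bU_k(U,V)$ by generators and relations. For $k\ge0$ we show that it has an RTT presentation (Theorem~\ref{rtt}). When $A=\kk$, $U=\kk^m$ and $V=\kk^n$, this identifies it, up to the customary triangularity conditions, with the antidominantly shifted quantum affine algebra of $\mathfrak{gl}_{m+n}$ from \cite{FPT}. The case $k\geq 0$ accounts for all Heisenberg categories, since changing the sign of $k$ amounts to passing to the opposite category.

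The same input determines symmetric powers $S^r$ and $S'^s$ of the two generating objects of $\Heis_k(A;z,t)$. The algebra $\bU_k(U,V)$ acts on $\bigoplus_{r,s}S^r\otimes S'^s$, with the currents at the shifted node acting by dotted caps and cups (Theorem~\ref{action}). Our main result, Theorem~\ref{main}, asserts that this action, together with the bubbles, produces all morphisms between these objects. It also asserts that the only further relations are those already present on the Levi subalgebra. Consequently there is an equivalence
\[
    \Heis_k(A;z,t)\Mod\ \simeq\ \varprojlim_n\ \Pol_k(U_n,V_n)
\]
between linear functors from the Heisenberg category to vector spaces and \emph{polynomial} modules over the shifted algebras in the limit of large rank (Theorem~\ref{stable}).

Polynomial modules are plentiful. For $A=\C$, every simple module in the relevant parabolic category $\mathcal{O}$ is polynomial up to a twist (Corollary~\ref{scope}). This covers all finite-dimensional simple modules over $U_q(L\mathfrak{gl}_{m+n})$, and all simple highest weight modules when $m=n=1$. The equivalence shows that the limiting category does not depend on the $R$-matrices, which is a form of super duality. It also shows that the Heisenberg category acts on this category, and that the shifts $k$ and $-k$ give equivalent categories (Corollary~\ref{symm}). Finally, the generalized cyclotomic quotients of \cite{BSW} are cut out by a truncation relation of the kind familiar from Coulomb branches (Theorem~\ref{trunc}).

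Several earlier results are special cases or close relatives. If there are only upward strings, then $k$ plays no role and one has the duality with affine Hecke algebras of Drinfeld \cite{Dri} and Chari--Pressley \cite{CP}; see also \cite{DDF}. If $A=\kk$, $k=0$ and there are no dots, one has the mixed Howe duality of Queffelec--Sartori \cite{QS}. Also for $k=0$, our formulae resemble the oscillator realizations of Yangians in \cite{KN}, and a super duality for $q$-oscillator modules is studied by Kwon--Lee \cite{KL}. Dualities between shifted algebras and cyclotomic Hecke algebras are due to Brundan--Kleshchev \cite{BK2} and Wada \cite{Wad}; these concern finite-dimensional modules and strings of one orientation. Howe and Schur dualities with coefficients in an algebra appear in \cite{DKMZ,LM}, again for one orientation. The use of a block Gauss decomposition in Section~\ref{sec:shifted} comes from \cite{DF,Din,BK1}. What is new here is the interaction of the two orientations at arbitrary central charge: the bubble, curl and inversion relations of the Heisenberg category add up to exactly the commutator relation of the shifted algebra.

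There are some limits to what we prove. We take $A$ to be purely even, and admissibility is a genericity condition on $z$. We construct Hecke modules for commutative algebras and for trivial extensions, which covers the Yokonuma case and zigzag algebras of bipartite graphs, but we do not know that they exist for every $A$. For $k<0$, the algebra $\bU_k(U,V)$ is defined by its current presentation, and we do not compare this with the presentation in \cite{FT}. Only shifts at a single node arise.

\section{The quantum Frobenius Heisenberg category}\label{sec:heis}

In this section we set up notation and collect the facts from \cite{RS,BSW} that will be used.

\subsection*{Quantum affine wreath product algebras}

Let $A$ be a symmetric Frobenius algebra over $\kk$ with trace $\tr$ and dual bases $\{b\}$, $\{b^\vee\}$. The element $\tau:=\sum_b b\otimes b^\vee$ is symmetric and satisfies $\tau(a\otimes a')=(a'\otimes a)\tau$. In particular, $\tau^2\in Z(A)\otimes Z(A)$.

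The algebra $H_r$ is generated by $A^{\otimes r}$ and invertible elements $\sigma_1,\dots,\sigma_{r-1}$. The $\sigma_i$ satisfy the braid relations, conjugation by $\sigma_i$ interchanges the factors $i$ and $i+1$ of $A^{\otimes r}$, and $\sigma_i-\sigma_i^{-1}=z\tau_{i,i+1}$. Its affinization $\AH_r$ has additional commuting invertible generators $x_1,\dots,x_r$, which commute with $A^{\otimes r}$ and satisfy $\sigma_ix_i\sigma_i=x_{i+1}$ and $\sigma_ix_j=x_j\sigma_i$ for $j\ne i,i+1$. By \cite{RS},
\[
    H_r=\bigoplus_{\pi\in\mathfrak{S}_r}A^{\otimes r}\sigma_\pi,
    \qquad
    \AH_r=H_r\otimes\kk[x_1^{\pm1},\dots,x_r^{\pm1}].
\]
We write $H'_r$ and $\AH'_r$ for the same algebras built from $A^{\mathrm{op}}$. They are opposite to $H_r$ and $\AH_r$.

Set
\[
    \phi_w(x):=\frac{x}{x-w},\qquad
    \chi_w(x):=\frac{w}{w-x},\qquad
    \rho(u,v):=1-\frac{z^2uv}{(u-v)^2}\tau^2.
\]
Our generating series come in pairs $\Psi^\pm(w)$, with $\Psi^\pm(w)$ a Laurent series in $w^{\mp1}$. A formula without superscripts is asserted for each choice of one sign per variable, with rational functions expanded accordingly. Denominators $u-v$ may be cleared. Note that the coefficients of the two expansions of $\phi_w(x)$ together span $\kk[x^{\pm1}]$, and likewise for $\chi_w(x)$. We put
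\[
    \langle\Psi\rangle_n:=\text{the coefficient of $w^{-n}$ in }\Psi^-(w)-\Psi^+(w).
\]

For $h\in\kk[x_1^{\pm1},x_2^{\pm1}]$, let $h^s(x_1,x_2):=h(x_2,x_1)$ and $\partial h:=x_1(h-h^s)/(x_2-x_1)$. In $\AH_2$ we have
\begin{gather}
    \sigma^{-1}h-h^s\sigma^{-1}=z\tau\,\partial h, \label{bern}\\
    \phi_w(x_1)\sigma-\sigma^{-1}\phi_w(x_2)
    =z\tau\phi_w(x_1)\phi_w(x_2)
    =\sigma\phi_w(x_1)-\phi_w(x_2)\sigma^{-1}. \label{phislide}
\end{gather}
The first is checked on $x_1,x_2$, and the second by multiplying out the denominators.

\subsection*{Properties of the category}

Let $\cH:=\Heis_k(A;z,t)$. This is a strictly pivotal monoidal category generated by dual objects $\up$ and $\down$ \cite[\S4]{BSW}. The algebra $\AH_r$ acts on $\up^r$, with strings numbered from right to left; here $\sigma_i$ is a positive crossing, $x_i$ is a dot, and elements of $A$ are tokens. Rotating, $\AH'_s$ acts on $\down^s$, with strings numbered from left to right. We write $y$ for a downward dot. Let $c\colon\one\to\up\down$ be the cup and $d\colon\up\down\to\one$ be the cap, and put $c_n:=(x^n\otimes1)c$ and $d_n:=d(x^n\otimes1)$.

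By the inversion relation \cite[Def.~3.1]{BSW}, $\down\up$ is a summand of the direct sum of $\up\down$ and some copies of $\one$. Hence
\begin{equation}\label{gen}
    \text{every object of $\cH$ is a summand of a direct sum of objects $\up^r\down^s$.}
\end{equation}

Let $\BB:=\End_\cH(\one)$. It acts on morphism spaces by tensoring on the right. The \emph{basis theorem} \cite[Th.~9.2]{BSW} says that each morphism space is free over $\BB$. To get a basis, choose one reduced diagram for each matching of the endpoints, then decorate each string with an integer power of the dot and a token from a basis of $A$. The positions of the decorations may be chosen freely, since moving them only introduces terms with fewer crossings.

The clockwise $(\pm)$-bubbles of \cite{BSW} are trace functions of their token \cite[Lem.~4.8]{BSW}. So there are unique series $\psi^\pm(w)$ with coefficients in $Z(A)\otimes\BB$ such that the coefficient of $w^{-n}$ in $\tr(a\psi^\pm(w))$ is $\mp z$ times the clockwise $(\pm)$-bubble with token $a$ and $n$ dots. By \cite[Th.~4.5, Cor.~9.3]{BSW},
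\begin{equation}\label{psi}
    \psi^+(w)=t^{-1}w^{-k}+O(w^{-k-1}),\qquad \psi^-(w)=t+O(w),
\end{equation}
and $\BB$ is the polynomial algebra on the coordinates of the remaining coefficients. In this notation, the decomposition of a bubble into its $(\pm)$-parts, the curl relation \cite[Lem.~5.5]{BSW}, and the bubble slide \cite[Lem.~5.6]{BSW} read
\begin{align}
    z\,d(a\otimes1)c_n&=\langle\tr(a\psi)\rangle_n, \label{bubble}\\
    (1\otimes d)(\sigma\otimes1)(1\otimes c_n)&=\langle\phi_w(x)\psi\rangle_n, \label{curl}\\
    1_\down\otimes\psi(w)&=\rho(w,y)\,(\psi(w)\otimes1_\down). \label{slide}
\end{align}
In \eqref{curl}, the $Z(A)$-part of $\psi$ is a token on the string and the $\BB$-part lies to its right. The identity \eqref{slide} has coefficients in $Z(A)\otimes\End(\down)$.

\begin{lem}\label{clasp}
Let $\Xi_{m,n}:=(1_\up\otimes d_m\otimes1_\down)(\sigma\otimes\sigma)(1_\up\otimes c_n\otimes1_\down)\in\End(\up\down)$. Then
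\[
    \Xi_{m,n}=c_nd_m+z\langle\tau\,\phi_w(x)\,\psi\,\phi_w(y)\rangle_{m+n},
\]
where the bubbles lie between the two strings.
\end{lem}

\begin{proof}
For $m=n=0$, this is the second defining relation in \cite[Def.~5.1]{BSW} turned through a right angle. Since $x_1\sigma=\sigma x_2-z\tau x_2$ and $\sigma x_1=x_2\sigma-z\tau x_2$, the rotation of \eqref{curl} gives
\[
    \Xi_{m+1,n}-\Xi_{m,n}x=\Xi_{m,n+1}-x\,\Xi_{m,n}=-z\langle\tau\,x\,\psi\,\phi_w(y)\rangle_{m+n}.
\]
The right-hand side of the lemma satisfies the same recursions because $(w-x)\phi_w(x)=-x$. As $x$ is invertible, this settles all $m,n\in\Z$.
\end{proof}

\subsection*{Matrix notation}

For finite-dimensional vector spaces $W,W'$, a \emph{matrix} $W\otimes X\to W'\otimes Y$ means an element of $\Hom(W,W')\otimes\Hom(X,Y)$. Its \emph{entries} are its images under linear functionals on $\Hom(W,W')$. Matrices with entries in an algebra are defined in the same way. A subscript on a matrix names the tensor factor, or \emph{leg}, on which it acts. A column creates that leg and a row removes it. Subscripts on $\sigma$, $x$ and $y$ continue to refer to strings. Identity morphisms are often suppressed.

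\section{Hecke modules}\label{sec:hecke}

In this section we introduce the Frobenius analogue of the vector representation. For left $A$-modules $V,W$, let $P\colon V\otimes W\to W\otimes V$ be the flip, and set $\Omega:=P\tau$. The map $\Omega$ is $A\otimes A$-linear and $\Omega^2=\tau^2$.

\begin{defin}
A \emph{Hecke module} is a finite-dimensional left $A$-module $V$ with an $A\otimes A$-linear automorphism $R$ of $V\otimes V$ such that
\[
    R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R_{21}^{-1}-R_{12}=z\Omega.
\]
Then $V^{\otimes r}$ is an $H_r$-module in two ways. We call it $V^r$ when $\sigma_i^{-1}$ acts as $(RP)_{i,i+1}$, and $\tilde V^r$ when $\sigma_i^{-1}$ acts as $(PR)_{i,i+1}$. We say that $V$ is \emph{admissible} if $V^r$ is projective for all $r$.
\end{defin}

The map $\Gamma:=(R_{12}\cdots R_{1r})(R_{23}\cdots R_{2r})\cdots R_{r-1,r}$ is the reversal of the factors followed by the action on $V^r$ of the inverse half twist. Hence it is an isomorphism $\tilde V^r\to V^r$.

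\begin{lem}\label{average}
If $Q$ is an $A^{\otimes r}$-linear map between $H_r$-modules, then $\sum_\pi\sigma_{\pi^{-1}}Q\sigma_\pi$ is $H_r$-linear.
\end{lem}

\begin{proof}
For $r=2$, both $\sigma(Q+\sigma Q\sigma)$ and $(Q+\sigma Q\sigma)\sigma$ equal $\sigma Q+Q\sigma+z\tau\sigma Q\sigma$. In general, to commute with $\sigma_i$, group the terms into pairs $\{\pi,\pi s_i\}$ and apply this calculation.
\end{proof}

Let $h=\mathbf{b}\sigma_\pi$ run over the standard basis of $H_r$, and put $h^\vee:=\sigma_{\pi^{-1}}\mathbf{b}^\vee$. The tensor $\sum h^\vee\otimes h$ is symmetric, and the same calculation gives $\sum gh^\vee\otimes h=\sum h^\vee\otimes hg$ for $g\in H_r$. So $H_r$ is a symmetric algebra with trace $\mathbf{b}\sigma_\pi\mapsto\delta_{\pi,1}\tr^{\otimes r}(\mathbf{b})$, and these are dual bases. Therefore, if $M$ is a finitely generated projective $H_r$-module, then $M^*$ is projective and
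\begin{equation}\label{norm}
    M^*\otimes_{H_r}N\xrightarrow{\ \cong\ }\Hom_{H_r}(M,N),\qquad
    \xi\otimes n\mapsto\Big(m\mapsto\sum_h\xi(h^\vee m)\,hn\Big),
\end{equation}
for every module $N$. In particular, if $V$ is admissible then $(V^*,R^t)$ is an admissible Hecke module for $A^{\mathrm{op}}$.

\subsection*{Examples}

The \emph{sum} $U\oplus V$ of two Hecke modules is defined as in \cite{MM}. Its $R$-matrix restricts to the given ones on $U\otimes U$ and $V\otimes V$, to $1$ on $U\otimes V$, and to $1-z\Omega$ on $V\otimes U$. The resulting operators $\sigma_i$ are the ones describing the action on
\begin{equation}\label{induced}
    (U\oplus V)^r\cong\bigoplus_{i=0}^r H_r\otimes_{H_i\otimes H_{r-i}}(U^i\otimes V^{r-i})
\end{equation}
in terms of minimal coset representatives. So the sum is a Hecke module, and it is admissible if $U$ and $V$ are.

When $V=A$, the map $\Omega$ is right multiplication by $\tau$, and $R$ is right multiplication by an element of $A\otimes A$. Here are three choices.
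\begin{enumerate}
    \item If $A=\kk$ and $z=q-q^{-1}$, take $R=q^{-1}$ or $R=-q$. The sum of $n$ copies of the first is the \emph{standard} Hecke module $\kk^n$, whose $R$-matrix is that of $U_q(\mathfrak{gl}_n)$. Sums involving both give the ungraded form of the $R$-matrix of $\mathfrak{gl}_{m|n}$.
    \item If $A$ is commutative, $\kk=\C$, and $4+z^2\tau^2$ is invertible, take $R=\frac12\big(\sqrt{4+z^2\tau^2}-z\tau\big)$, the square root being a polynomial in $\tau$.
    \item If $A=B\oplus B^*$ is a trivial extension, take $R=1-z\sum_b b\otimes b^*$, summing over a basis of $B$. In the Yang--Baxter equation, the cubic terms vanish as $(B^*)^2=0$, and the quadratic terms cancel by invariance of the pairing.
\end{enumerate}
In (a), these modules are admissible if $q$ is not a root of unity. In general, Lemma~\ref{average} shows that an $A$-projective Hecke module is admissible as soon as all the elements $\sum_{\pi\in\mathfrak{S}_r}\sigma_{\pi^{-1}}\sigma_\pi$ are invertible. They specialize to $r!$ at $z=0$, so in characteristic zero only countably many $z$ are excluded.

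\subsection*{Spectral parameters}

For a Hecke module $V$, put $R(u,v):=R+\frac{zv}{v-u}\Omega$.

\begin{lem}\label{ybe}
We have $R_{12}(u,v)R_{21}(v,u)=\rho(u,v)$ and
\[
    R_{12}(u,v)R_{13}(u,w)R_{23}(v,w)=R_{23}(v,w)R_{13}(u,w)R_{12}(u,v).
\]
\end{lem}

\begin{proof}
Let $g_i(\lambda):=\sigma_i^{-1}+z\lambda\tau_{i,i+1}$, so that $R(u,v)P=g(\frac{v}{v-u})$. The first claim is the identity $g(\lambda)g(1-\lambda)=1+z^2\lambda(1-\lambda)\tau^2$. For the second, use $\tau_{ij}\tau_{jl}=\tau_{il}\tau_{ij}$ to expand
\[
    g_1(\lambda)g_2(\mu)g_1(\nu)-g_2(\nu)g_1(\mu)g_2(\lambda)
    =z^2\big(\mu(\lambda+\nu-1)-\lambda\nu\big)\big(\tau_{12}\tau_{23}\sigma_1^{-1}-\tau_{23}\tau_{12}\sigma_2^{-1}\big).
\]
This vanishes for $\lambda=\frac{v}{v-u}$, $\mu=\frac{w}{w-u}$, $\nu=\frac{w}{w-v}$.
\end{proof}

\section{Shifted quantum loop algebras}\label{sec:shifted}

For the rest of the paper, $U$ and $V$ are admissible Hecke modules. We denote both $R$-matrices by $R$, since the legs always make clear which one is meant. In this section we give two presentations of the algebra $\bU_k(U,V)$.

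\subsection*{The current presentation}

Consider $A$-linear matrices $E^{(n)}\colon V\to U$ and $F^{(n)}\colon U\to V$, for $n\in\Z$, with entries in some algebra. Put $E(u):=\sum_nE^{(n)}u^{-n}$ and $F(u):=\sum_nF^{(n)}u^{-n}$. Define linear functions of Laurent polynomials in one or two variables by
\[
    E[x^n]:=E^{(n)},\quad F[x^n]:=F^{(n)},\quad
    E[x_1^mx_2^n]:=E_2^{(n)}E_1^{(m)},\quad F[x_1^mx_2^n]:=F_1^{(m)}F_2^{(n)}.
\]
For $Y\in\{E,F\}$ and $h\in\kk[x_1^{\pm1},x_2^{\pm1}]$, let
\[
    \Delta_Y[h]:=RP\,Y[h]-Y[h^s]\,PR-z\tau\,Y[\partial h].
\]

\begin{defin}\label{defU}
The \emph{shifted Frobenius quantum loop algebra} $\bU_k(U,V)$ is the universal algebra containing the entries of $A$-linear matrices $E^{(n)}$, $F^{(n)}$ as above and of $A$-linear matrix series $D^\pm(w)\colon U\to U$ and $K^\pm(w)\colon V\to V$, subject to the following conditions. The series $w^{-k}D^+(w)$ and $K^+(w)$ are power series in $w^{-1}$, the series $D^-(w)$ and $K^-(w)$ are power series in $w$, and the constant terms of $w^{-k}D^+(w)$ and $D^-(w)$ are invertible. For $Y\in\{D,K\}$ and all $h,m,n$,
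\begin{gather}
    Y_1(u)Y_2(v)R(u,v)=R(u,v)Y_2(v)Y_1(u),\qquad D_1(u)K_2(v)=K_2(v)D_1(u), \label{R1}\\
    \begin{aligned}
    K_1(w)F_2(u)&=R_{12}(w,u)F_2(u)K_1(w),& E_2(u)K_1(w)&=K_1(w)E_2(u)R_{12}(w,u),\\
    D_1(w)F_2(u)&=F_2(u)R_{21}(u,w)D_1(w),& E_2(u)D_1(w)&=D_1(w)R_{21}(u,w)E_2(u),
    \end{aligned}\label{R2}\\
    \Delta_E[h]=0,\qquad \Delta_F[h]=0, \label{R3}\\
    E_1^{(m)}F_2^{(n)}-F_2^{(n)}E_1^{(m)}=z^{-1}\langle D_1^{-1}K_2\Omega\rangle_{m+n}. \label{R4}
\end{gather}
The \emph{Levi subalgebra} is generated by the entries of $K$, $D$ and $D^{-1}$.
\end{defin}

\subsection*{The RTT presentation}

Let $e(w):=zE[\chi_w]$ and $f(w):=zF[\phi_w]$. On the Hecke module $U\oplus V$, define
\[
    T(w):=\begin{pmatrix}1&0\\f(w)&1\end{pmatrix}
    \begin{pmatrix}D(w)&0\\0&K(w)\end{pmatrix}
    \begin{pmatrix}1&e(w)\\0&1\end{pmatrix}.
\]

\begin{theo}\label{rtt}
If $k\ge0$, the relations \eqref{R1}--\eqref{R4} are together equivalent to
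\begin{equation}\label{RTT}
    T_1(u)T_2(v)R(u,v)=R(u,v)T_2(v)T_1(u).
\end{equation}
\end{theo}

\begin{proof}
We work with iterated Laurent series in $u,v$. A matrix in leg $1$ has argument $u$ and a matrix in leg $2$ has argument $v$. Abbreviate
\[
    G:=D^{-1},\quad \sR:=R(u,v),\quad \sfa:=\tfrac{zv}{v-u},\quad \sfb:=\tfrac{zu}{v-u},\quad \rho:=\rho(u,v)=1-\sfa\sfb\tau^2.
\]
An equation $\eta=T\xi$ is equivalent to the pair $\xi_U=G\eta_U-e\xi_V$, $\eta_V=f\eta_U+K\xi_V$.

The relation \eqref{RTT} says that the system
\[
    \xi'=\sR\xi,\quad \eta=T_1\xi,\quad \zeta=T_2\eta,\quad \eta'=T_2\xi',\quad \zeta'=T_1\eta',\quad \zeta'=\sR\zeta
\]
can be solved for every column $\xi$ with two legs in $U\oplus V$. The four components $\mathsf{p}:=\xi_{VV}$, $\mathsf{q}:=\eta_{UV}$, $\mathsf{r}:=\eta'_{VU}$, $\mathsf{s}:=\zeta_{UU}$ depend on $\xi_{VV},\xi_{UV},\xi_{VU},\xi_{UU}$ by a triangular substitution with invertible diagonal. So it is equivalent to ask for a solution with $\mathsf{p},\mathsf{q},\mathsf{r},\mathsf{s}$ prescribed arbitrarily. These determine
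\begin{align*}
    \xi_{UV}&=G_1\mathsf{q}-e_1\mathsf{p},&\eta_{VV}&=f_1\mathsf{q}+K_1\mathsf{p},&
    \eta_{UU}&=G_2\mathsf{s}-e_2\mathsf{q},&\zeta_{UV}&=f_2\mathsf{s}+K_2\mathsf{q},\\
    \xi'_{VU}&=G_2\mathsf{r}-e_2\sR\mathsf{p},&\eta'_{VV}&=f_2\mathsf{r}+K_2\sR\mathsf{p},&
    \eta'_{UU}&=G_1\sR\mathsf{s}-e_1\mathsf{r},&\zeta'_{VU}&=f_1\sR\mathsf{s}+K_1\mathsf{r}.
\end{align*}
They also determine $\xi_{VU}=\xi'_{VU}-\sfa\Omega\xi_{UV}$ and $\xi'_{UV}=\rho\xi_{UV}+\sfb\Omega\xi'_{VU}$, and likewise with $\zeta$ in place of $\xi$. The remaining equations compute each of $\eta_{VU}$, $\eta'_{UV}$, $\xi'_{UU}$, $\zeta'_{VV}$ twice. Thus the system is solvable exactly when
\begin{align*}
    f_1\eta_{UU}+K_1\xi_{VU}&=G_2\zeta_{VU}-e_2\eta_{VV},&
    \sR(G_1\eta_{UU}-e_1\xi_{VU})&=G_2\eta'_{UU}-e_2\xi'_{UV},\\
    f_2\eta'_{UU}+K_2\xi'_{UV}&=G_1\zeta'_{UV}-e_1\eta'_{VV},&
    \sR(f_2\zeta_{VU}+K_2\eta_{VV})&=f_1\zeta'_{UV}+K_1\eta'_{VV}.
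\end{align*}
The coefficients of $\mathsf{p},\mathsf{q},\mathsf{r},\mathsf{s}$ give sixteen relations. Ten of them are
\begin{gather}
    \sR G_1G_2=G_2G_1\sR,\qquad \sR K_2K_1=K_1K_2\sR,\qquad K_1G_2=G_2K_1, \label{H1}\\
    \begin{aligned}
    e_2K_1&=K_1(e_2\sR-\sfa\Omega e_1),& K_1f_2&=(\sR f_2-\sfb f_1\Omega)K_1,\\
    f_1G_2&=G_2(f_1\sR-\sfa\Omega f_2),& G_2e_1&=(\sR e_1-\sfb e_2\Omega)G_2,
    \end{aligned}\label{H2}\\
    \begin{aligned}
    \sR e_1(e_2\sR-\sfa\Omega e_1)&=e_2(\rho e_1+\sfb\Omega e_2\sR),\\
    \sR f_2(f_1\sR-\sfa\Omega f_2)&=f_1(\rho f_2+\sfb\Omega f_1\sR),
    \end{aligned}\label{H3}\\
    e_2f_1-f_1e_2=\sfa(K_1\Omega G_1-G_2\Omega K_2). \label{H4}
\end{gather}
After cancelling invertible factors using $\rho=\sR R_{21}(v,u)$, the other six are \eqref{H2}, \eqref{H4} and the last relation of \eqref{H1} with the legs and variables interchanged. It remains to match \eqref{H1}--\eqref{H4} with \eqref{R1}--\eqref{R4}. For \eqref{H1} this is clear.

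For \eqref{H2}, use the partial fraction identities
\begin{equation}\label{pf}
\begin{aligned}
    \chi_vR(u,x)&=\chi_v\sR-\sfa\chi_u\Omega,&\phi_vR(u,x)&=\phi_v\sR-\sfb\phi_u\Omega,\\
    \phi_uR(x,v)&=\phi_u\sR-\sfa\phi_v\Omega,&\chi_uR(x,v)&=\chi_u\sR-\sfb\chi_v\Omega.
\end{aligned}
\end{equation}
They show that \eqref{H2} is the result of evaluating the currents in \eqref{R2} on $\chi_v$, $\phi_v$, $\phi_u$, $\chi_u$, respectively. Since the coefficients of each of these functions span $\kk[x^{\pm1}]$, nothing is lost.

For \eqref{H3}, write $h\otimes h'$ for $h(x_1)h'(x_2)$. Then
\begin{align*}
    z\partial(\chi_u\otimes\chi_v)&=\sfa\,\chi_v\otimes\chi_u+\sfb\,\chi_u\otimes\chi_v-\sfa\,\chi_u\otimes\chi_u-\sfb\,\chi_v\otimes\chi_v,\\
    z\partial(\phi_u\otimes\phi_v)&=\sfa\,\phi_v\otimes\phi_u+\sfb\,\phi_u\otimes\phi_v-\sfb\,\phi_u\otimes\phi_u-\sfa\,\phi_v\otimes\phi_v.
\end{align*}
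Also $P\sR=PR+\sfa\tau$ and $\rho=\sR P(RP-\sfb\tau)$. Substituting, the two relations \eqref{H3} become
\[
    \sR P\Delta_E[\chi_u\otimes\chi_v]=\sfb\tau\Delta_E[\chi_v\otimes\chi_v],\qquad
    \sR P\Delta_F[\phi_u\otimes\phi_v]=\sfb\tau\Delta_F[\phi_u\otimes\phi_u].
\]
These follow from \eqref{R3}. For the converse, use \eqref{pf} to rewrite them as
\[
    \Delta_E\big[R(x_1,v)P\,\chi_u\otimes\chi_v\big]=0,\qquad
    \Delta_F\big[R(u,x_2)P\,\phi_u\otimes\phi_v\big]=0,
\]
where matrix coefficients inside the brackets multiply on the left. In the first equation, we may replace $\chi_u(x_1)$ by any Laurent polynomial in $x_1$, hence by any power series in $v^{\mp1}$ with matrix Laurent polynomials as coefficients. As $R(x_1,v)P$ is an invertible such series, $\Delta_E$ kills $h\otimes\chi_v$ for every $h$. So $\Delta_E=0$. The argument for $\Delta_F$ is the same.

Finally, let $\Psi(w):=K_1(w)G_2(w)\Omega$ and $\Psi[x^n]:=\langle\Psi\rangle_n$. Since $k\ge0$, both $\Psi^\pm$ are power series, so $\Psi[\phi_u]=\Psi(u)-\Psi^+(\infty)$ for either sign. Interchanging the legs, \eqref{R4} is equivalent to $e_2f_1-f_1e_2=z\Psi[\chi_v\phi_u]$. This is \eqref{H4} because $z\chi_v\phi_u=\sfa(\phi_u-\phi_v)$.
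\end{proof}

\begin{rem}\label{standard}
Suppose that $A=\kk$ and that $U=\kk^m$, $V=\kk^n$ are standard. Define $\bU_k(m,n)$ from $\bU_k(U,V)$ by requiring the leading coefficients of $D^+,K^+$ to be upper triangular and those of $D^-,K^-$ to be lower triangular, and inverting their diagonal entries. The block decomposition of $T^\pm(w)$ then refines uniquely to a full Gauss decomposition. By Lemma~\ref{ybe}, \eqref{RTT} can be written as $R_{21}(v,u)T_1(u)T_2(v)=T_2(v)T_1(u)R_{21}(v,u)$, and $(u-v)R_{21}(v,u)$ is the usual trigonometric $R$-matrix. Thus, for $k\ge0$, the algebra $\bU_k(m,n)$ is the shifted RTT algebra of \cite{FPT} with shift $-k(\epsilon_1+\dots+\epsilon_m)$ at $\infty$ and no shift at $0$. It is shown there, over $\C(q)$, that this is the shifted quantum affine algebra of $\mathfrak{gl}_{m+n}$ in its Drinfeld presentation.
\end{rem}

\section{Symmetric powers}\label{sec:sym}

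In this section we construct the action of the Levi subalgebra. No cups or caps are involved. We work in the additive Karoubi envelope of the monoidal category with objects $\up^r$ and endomorphism algebras $\AH_r$.

\subsection*{Creation and annihilation}

Since $(V^r)^*$ is projective, there is an object
\[
    S^r:=(V^r)^*\otimes_{H_r}\up^r.
\]
It is cut out of a sum of copies of $\up^r$ by an idempotent matrix over $H_r$, and it comes with a universal $H_r$-linear column $\alpha^{(r)}\colon\up^r\to V^r\otimes S^r$. So there are columns $\alpha\colon S^{r-1}\up\to V\otimes S^r$ with $\alpha^{(r)}=\alpha_1\cdots\alpha_r$. They are $A$-linear, meaning that a token on the string turns into the action on the leg, and
\begin{equation}\label{aa}
    \alpha_1\alpha_2\sigma^{-1}=R_{12}\alpha_2\alpha_1.
\end{equation}
A morphism $Y$ out of $S^r$ is determined by $Y\alpha$. We may prescribe $Y\alpha_1$ to be any $A$-linear column whose composite with $\alpha_2$ commutes with $\sigma$.

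\begin{lem}\label{weyl}
There are unique matrices $L\colon V\otimes S^r\to V\otimes S^r$ and $\beta\colon V\otimes S^r\to S^{r-1}\up$ such that $L=1$ and $\beta=0$ on $S^0$, and
\begin{equation}\label{ba}
    L_1\alpha_2=R_{12}\alpha_2L_1,\qquad \beta_1\alpha_2=\alpha_2\sigma\beta_1+N_{21}.
\end{equation}
Here $N:=\sum_b(bL)\otimes b^\vee$ acts on $V\otimes S^r\up$, and $N_{21}$ has its input in leg $1$ and its output in leg $2$. Both $L$ and $\beta$ are $A$-linear, and
\begin{equation}\label{bb}
    \beta_2L_1=L_1\beta_2R_{12},\qquad \sigma^{-1}\beta_2\beta_1=\beta_1\beta_2R_{12}.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $r$ throughout; $A$-linearity is immediate from the recursions. The matrix $L$ exists because $R_{01}R_{02}$ commutes with $R_{12}P_{12}$. The Yang--Baxter equation also gives $L_1L_2R_{12}=R_{12}L_2L_1$. For $\beta$, we need
\[
    (\alpha_1\sigma\beta_0+N_{10})\alpha_2=\alpha_1\alpha_2\sigma_1\sigma_2\beta_0+N_{10}\alpha_2+\alpha_1\sigma N_{20}
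\]
to commute with $\sigma$. The first term does so by the braid relation. The first relation in \eqref{ba} gives
\begin{equation}\label{conj}
    \alpha_1\sigma N_{20}=\sigma(N_{10}\alpha_2)\sigma,
\end{equation}
where the first $\sigma$ on the right acts on $V^2$. So the sum of the other two terms commutes with $\sigma$ by Lemma~\ref{average}.

To prove \eqref{bb}, compose with $\alpha_3$. The two sides of the first relation give
\[
    R_{13}\alpha_3\sigma\beta_2L_1+R_{13}N_{32}L_1
    \quad\text{and}\quad
    R_{13}\alpha_3\sigma L_1\beta_2R_{12}+L_1N_{32}R_{12}.
\]
These agree by induction and the relation $R_{13}L_3L_1=L_1L_3R_{13}$. The second relation says that $\beta_2\beta_1$ is $H_2$-linear on $\tilde V^2$. We have
\[
    \beta_2\beta_1\alpha_3=\alpha_3\sigma_2\sigma_1\beta_2\beta_1+\beta_2N_{31}+N_{32}\sigma\beta_1,
\]
and $N_{32}\sigma\beta_1=\sigma(\beta_2N_{31})\sigma$ by the relation just proved. Now conclude using induction, the braid relation and Lemma~\ref{average}.
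\end{proof}

\begin{lem}\label{dual}
The row $\beta^{(r)}:=\beta_r\cdots\beta_1$ identifies $S^r$ with $\Hom_{H_r}(\tilde V^r,\up^r)$.
\end{lem}

\begin{proof}
By \eqref{ba} and \eqref{conj}, on $\up^r$ we have
\[
    \beta_0\alpha_1\cdots\alpha_r=\sum_{j=1}^r\sigma_{j-1}\cdots\sigma_1\,(N_{10}\alpha_2\cdots\alpha_r)\,\sigma_1\cdots\sigma_{j-1}.
\]
Moving the factor $L$ of $N_{10}$ to the right produces $R_{12}\cdots R_{1r}$, which commutes with the action of $\sigma_2,\dots,\sigma_{r-1}$ on $V^r$. By induction, we get that $\beta^{(r)}\alpha^{(r)}=\sum_h(h^\vee\Gamma)\otimes h$ as a matrix $\tilde V^r\otimes\up^r\to V^r\otimes\up^r$. So the map in question is the isomorphism \eqref{norm} combined with the isomorphism $\Gamma$.
\end{proof}

It follows that composition with the entries of $\alpha^{(r)}$ and $\beta^{(r)}$ gives isomorphisms
\begin{equation}\label{homs}
    \Hom(Z,S^r)\cong(V^r)^*\otimes_{H_r}\Hom(Z,\up^r),\qquad
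    \Hom(S^r,Z)\cong\Hom(\up^r,Z)\otimes_{H_r}\tilde V^r.
\end{equation}
These persist after applying any linear functor to $\up^r$ and $S^r$. In particular,
\[
    \cS_r:=\End(S^r)=(V^r)^*\otimes_{H_r}\AH_r\otimes_{H_r}\tilde V^r.
\]
For standard $V$, this is the affine $q$-Schur algebra.

\subsection*{Upward strings}

Define $\alpha(u):=\sum_n\alpha x^nu^{-n}$, $\beta(u):=\sum_nx^n\beta u^{-n}$, and
\begin{equation}\label{K}
    K(w):=L+z\,\alpha\,\phi_w(x)\,\beta\colon V\otimes S^r\to V\otimes S^r.
\end{equation}

\begin{lem}\label{Krel}
The series $K$ satisfies the first relation in \eqref{R1}, and
\[
    K_1(w)\alpha_2(u)=R_{12}(w,u)\alpha_2(u)K_1(w),\qquad
    \beta_2(u)K_1(w)=K_1(w)\beta_2(u)R_{12}(w,u).
\]
\end{lem}

\begin{proof}
Write $\phi$ for $\phi_w$. By \eqref{ba} and \eqref{bb},
\begin{align*}
    K_1\alpha_2&=R_{12}\alpha_2L_1+z\Omega\alpha_2\phi(x)L_1+z\alpha_1\alpha_2\phi(x_1)\sigma\beta_1,\\
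    \beta_2K_1&=L_1\beta_2R_{12}+zL_1\phi(x)\beta_2\Omega+z\alpha_1\sigma\phi(x_1)\beta_2\beta_1.
\end{align*}
Apply \eqref{phislide} to the last terms, and absorb $\sigma^{-1}$ using \eqref{aa} and \eqref{bb}. The result is
\[
    K_1\alpha_2=R_{12}\alpha_2K_1+z\Omega\alpha_2\phi(x)K_1,\qquad
    \beta_2K_1=K_1\beta_2R_{12}+zK_1\phi(x)\beta_2\Omega,
\]
which are the displayed relations. The first of them and Lemma~\ref{ybe} imply \eqref{R1} by induction on $r$.
\end{proof}

For standard $V$ over $\C$, the next lemma is the surjectivity statement in affine quantum Schur--Weyl duality; see \cite{DDF}.

\begin{lem}\label{surj}
The entries of the coefficients of $K^\pm(w)$ generate $\cS_r$.
\end{lem}

\begin{proof}
The subalgebra $\Lambda$ that they generate contains the entries of $L$ and of $\alpha x^n\beta$ for all $n\in\Z$. We show by induction on $j$ that it contains the entries of $\alpha_1\cdots\alpha_j\,h\,\beta_j\cdots\beta_1$ for all $h\in\AH_j$. The case $j=r$ is the lemma.

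Multiply such an entry on the left by an entry of $\alpha x^n\beta$, and move this $\beta$ to the right using \eqref{ba}. In each term involving $N$, the factor $L$ can be moved to the far left by \eqref{ba}, so the term lies in $\Lambda$ by induction. The one other term is an expression of the same kind for $j+1$, with $h$ replaced by $x_1^n\sigma_1\cdots\sigma_jh$. Left multiplication by $H_{j+1}$ merely forms linear combinations of entries. So it suffices to show that
\[
    \sum_nH_{j+1}\,x_1^n\sigma_1\cdots\sigma_j\,\AH_j=\AH_{j+1}.
\]
By \eqref{phislide}, $x_i^n\sigma_i$ equals $\sigma_i^{\pm1}x_{i+1}^n$ plus a combination of terms $\tau x_i^lx_{i+1}^m$ with $|m|<|n|$. Iterating, $x_1^n\sigma_1\cdots\sigma_j$ is a unit of $H_{j+1}$ times $x_{j+1}^n$, modulo $\sum_{|m|<|n|}H_{j+1}x_{j+1}^m\AH_j$. Hence the left-hand side contains every $x_{j+1}^n$, and these generate $\AH_{j+1}$ as an $(H_{j+1},\AH_j)$-bimodule.
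\end{proof}

\subsection*{Downward strings}

Apply the mirror image of this construction to $\down$ and the Hecke module $(U^*,R^t)$ over $A^{\mathrm{op}}$, then transpose all matrices. We obtain objects $S'^s$ with endomorphism algebras $\cS'_s$, a row $\alpha'\colon U\otimes\down S'^{s-1}\to S'^s$, a column $\beta'\colon S'^s\to U\otimes\down S'^{s-1}$, and a series $J(w)$ on $U\otimes S'^s$ in place of $K(w)$. They satisfy
\begin{equation}\label{down}
\begin{gathered}
    \alpha'_1\alpha'_2\sigma^{-1}=\alpha'_1\alpha'_2PR,\qquad
    \sigma^{-1}\beta'_2\beta'_1=RP\beta'_2\beta'_1,\\
    J_1(w)\alpha'_2(u)=\alpha'_2(u)J_1(w)R_{12}(w,u),\qquad
    \beta'_2(u)J_1(w)=R_{12}(w,u)J_1(w)\beta'_2(u),\\
    R(u,v)J_1(u)J_2(v)=J_2(v)J_1(u)R(u,v).
\end{gathered}
\end{equation}
The constant terms of $J^+$ and $J^-$ are invertible. Indeed, they are induced by the automorphisms $R_{0s}\cdots R_{01}$ and $R_{s0}^{-1}\cdots R_{10}^{-1}$ of $U\otimes\tilde U^s$, which commute with $H_s$.

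\begin{lem}\label{Dhat}
There are series $\hat D^\pm(w)$ on $U\otimes S'^s$ with $\hat D=1$ for $s=0$ and
\[
    \hat D_1(w)\alpha'_2(u)=\alpha'_2(u)R_{21}(u,w)\hat D_1(w).
\]
The entries of their coefficients generate $\cS'_s$.
\end{lem}

\begin{proof}
Number the downward strings from right to left instead, and use negative crossings. They then satisfy the relations of Section~\ref{sec:heis} for $(A^{\mathrm{op}},-z)$. For these parameters, $(U^*,(R^t)^{-1})$ is a Hecke module, and its symmetric powers are the same objects $S'^s$. Let $\alpha'',\beta'',L''$ be the resulting matrices, which act at the right-hand edge of $S'^s$. Following \eqref{K}, define
\begin{equation}\label{Dform}
    \hat D(w)^t:=L''-z\,\alpha''\phi_w(y)\beta''.
\end{equation}
We have $R_{0i}^{-1}-z\phi_w(y)\Omega=R_{i0}(y,w)$. So Lemma~\ref{Krel}, transposed and written in the original numbering, says that $\hat D_0$ acts on $\alpha'_1(u_1)\cdots\alpha'_s(u_s)$ as right multiplication by $R_{10}(u_1,w)\cdots R_{s0}(u_s,w)$. This is the required recursion. The last claim is Lemma~\ref{surj}.
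\end{proof}

\section{Howe duality}\label{sec:howe}

We now bring in the cups and caps. In the Karoubi envelope of $\cH$, let $X_{r,s}:=S^r\otimes S'^s$, and form the locally unital algebra
\[
    \cS=\cS(U,V):=\bigoplus_{r,s,r',s'\ge0}\Hom(X_{r,s},X_{r',s'}),
\]
with distinguished idempotents $1_{r,s}$.

\begin{theo}\label{action}
For every $k\in\Z$, the algebra $\bU_k(U,V)$ acts on $\bigoplus_{r,s}X_{r,s}$ by
\[
    E^{(n)}=d_n(\beta\otimes\beta'),\quad F^{(n)}=(\alpha\otimes\alpha')c_n,\quad
    K=K\otimes1,\quad D=1\otimes\hat D\otimes\psi^{-1}.
\]
Here the cap and cup sit between the two symmetric powers, and the $Z(A)$-part of $\psi$ acts on $U$.
\end{theo}

\begin{proof}
The series $D^\pm$ have the required form by \eqref{psi}. Let $G:=\psi\otimes J$, with the bubbles on the \emph{left} of $S'^s$. By \eqref{slide}, \eqref{down} and the first part of Lemma~\ref{ybe},
\[
    \alpha'_2(u)G_1(w)=G_1(w)\alpha'_2(u)R_{21}(u,w),\qquad
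    G_1(w)\beta'_2(u)=R_{21}(u,w)\beta'_2(u)G_1(w).
\]
So $G^{-1}$ obeys the recursion of Lemma~\ref{Dhat}, with initial value $\psi^{-1}$. Hence $G=D^{-1}$. Now \eqref{R1} and \eqref{R2} follow from these relations, \eqref{down} and Lemma~\ref{Krel}.

For $h\in\AH_2$, let $F[h]$ be the morphism obtained by placing $h$ on the upward ends of two nested cups and applying $\alpha_1\alpha_2\otimes\alpha'_1\alpha'_2$. For a Laurent polynomial $h$ this agrees with the earlier notation. We have $F[\sigma^{-1}h]=RP\,F[h]$ by \eqref{aa}. Sliding the crossing around the cups gives $F[h\sigma^{-1}]=F[h]\,PR$ by \eqref{down}. So \eqref{bern} implies $\Delta_F=0$. Using nested caps and \eqref{bb}, we get $\Delta_E=0$ in the same way.

It remains to prove \eqref{R4}. By \eqref{ba} and its mirror image,
\[
    E_1^{(m)}F_2^{(n)}=d_m\Big((\alpha_2\sigma\beta_1+N_{21})\otimes(\alpha'_2\sigma\beta'_1+N'_{12})\Big)c_n.
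\]
Write $K=L+zK^\circ$ and $J=L'+zJ^\circ$ as in \eqref{K}, and expand into four terms. The term with no crossing contains a bubble, the two terms with one crossing contain a curl, and the last contains $\Xi_{m,n}$. In each of the first three, the tokens coming from $N$ and $N'$ combine to a single $\tau$ joining the two legs. Thus \eqref{bubble}, \eqref{curl} and Lemma~\ref{clasp} evaluate the four terms as
\[
    z^{-1}\langle\psi L'_1L_2\Omega\rangle_{m+n},\quad
    \langle\psi L'_1K^\circ_2\Omega\rangle_{m+n},\quad
    \langle\psi J^\circ_1L_2\Omega\rangle_{m+n},\quad
    F_2^{(n)}E_1^{(m)}+z\langle\psi J^\circ_1K^\circ_2\Omega\rangle_{m+n},
\]
with the bubbles between $S^r$ and $S'^s$. Their sum is $F_2^{(n)}E_1^{(m)}+z^{-1}\langle G_1K_2\Omega\rangle_{m+n}$.
\end{proof}

Let $\cS^0_{r,s}:=\cS_r\otimes\cS'_s\otimes\BB$. By Lemmas~\ref{surj} and~\ref{Dhat}, this algebra is generated by $\BB$ and the entries of $K$ and $D=\hat D\psi^{-1}$.

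\begin{defin}\label{defpol}
A \emph{polynomial module} is a $\bU_k(U,V)\otimes\BB$-module with a grading $M=\bigoplus_{r,s\ge0}M_{r,s}$ such that $F$ has degree $(1,1)$, $E$ has degree $(-1,-1)$, and $\BB$ and the Levi subalgebra act on each $M_{r,s}$ through $\cS^0_{r,s}$. We denote the category of polynomial modules and graded homomorphisms by $\Pol_k(U,V)$.
\end{defin}

In other words, the restriction of $M$ to the Levi subalgebra must come from affine Schur--Weyl duality, once $D$ has been multiplied by the central series $\psi$. In the situation of Remark~\ref{standard}, the $R$-matrices are triangular, so polynomial modules are automatically modules over $\bU_k(m,n)$.

\begin{theo}\label{main}
The algebra $\cS$ is generated by $\BB$, the idempotents $1_{r,s}$ and the action of $\bU_k(U,V)$. Restriction along this action is an isomorphism of categories
\[
    \cS\Mod\xrightarrow{\ \cong\ }\Pol_k(U,V).
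\]
\end{theo}

\begin{proof}
Let $\cQ$ be the locally unital $\BB$-algebra generated by $\cS^0:=\bigoplus\cS^0_{r,s}$ and the entries of $E^{(n)}1_{r,s}$ and $F^{(n)}1_{r,s}$, with degrees as in Definition~\ref{defpol}, subject to \eqref{R2}--\eqref{R4}. Its modules are the polynomial modules. Theorem~\ref{action} gives a homomorphism $\cQ\to\cS$, and we must show that it is bijective. Set
\[
    N_j^-:=(V^j)^*\otimes_{H_j}\AH_j\otimes_{H_j}\tilde U^j,\qquad
    N_j^+:=(U^j)^*\otimes_{H_j}\AH_j\otimes_{H_j}\tilde V^j.
\]

We first find a spanning set for $\cQ$. As an $H_j$-bimodule, $\AH_j$ is generated by the Laurent polynomials, subject only to their commuting with $A^{\otimes j}$ and to the relations \eqref{bern} in adjacent positions. Indeed, these relations allow all of $H_j$ to be moved to the left, and $\AH_j=H_j\otimes\kk[x_1^{\pm1},\dots,x_j^{\pm1}]$. By \eqref{R3} and $A$-linearity, the assignment $x_1^{n_1}\cdots x_j^{n_j}\mapsto F_1^{(n_1)}\cdots F_j^{(n_j)}$ therefore extends to a bimodule map from $\AH_j$ to the matrices $\tilde U^j\to V^j$. Taking entries, we get a linear map from $N_j^-$ onto the span of the products of $j$ entries of $F$. Likewise, $N_j^+$ maps onto the span of the products of $j$ entries of $E$. By \eqref{R2}, entries of $F$ can be moved to the left of $\cS^0$ and entries of $E$ to its right. By \eqref{R4}, they can be moved past each other at the cost of terms with fewer such entries. So multiplication gives a surjection
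\begin{equation}\label{tri}
    \bigoplus_{i,j,r,s\ge0}N_i^-\otimes\cS^0_{r,s}\otimes N_j^+\longrightarrow\cQ.
\end{equation}
It is enough to show that its composite with $\cQ\to\cS$ is bijective.

Write $\mathsf{H}_{r,s}:=H_r\otimes H'_s$. Consider the map
\begin{multline}\label{triH}
    \bigoplus\ \mathsf{H}_{r_2,s_2}\otimes_{\mathsf{H}_{i,i}\otimes\mathsf{H}_{r,s}}
    \Big(\AH_i\otimes(\AH_r\otimes\AH'_s\otimes\BB)\otimes\AH_j\Big)
    \otimes_{\mathsf{H}_{r,s}\otimes\mathsf{H}_{j,j}}\mathsf{H}_{r_1,s_1}\\
    \longrightarrow\Hom_\cH(\up^{r_1}\down^{s_1},\up^{r_2}\down^{s_2}),
\end{multline}
where the sum is over all $i,j,r,s$ with $(r_1,s_1)=(r+j,s+j)$ and $(r_2,s_2)=(r+i,s+i)$. It is defined by composing diagrams. The factor $\AH_j$ is placed on the upward ends of $j$ nested caps in the middle of the picture, $\AH_i$ is placed on the upward ends of $i$ nested cups, and $\AH_r\otimes\AH'_s$ acts on the strings that pass through.

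The left-hand side of \eqref{triH} has a $\BB$-basis formed from minimal coset representatives and the standard bases of the four affine algebras. The coset representatives choose which endpoints lie on cups and caps. The four permutations then choose how the endpoints are matched. No two strings of the resulting diagram cross twice, and each string carries one power of the dot and one token. So this basis is sent bijectively to a basis of the kind provided by the basis theorem. Hence \eqref{triH} is an isomorphism of $(\mathsf{H}_{r_2,s_2},\mathsf{H}_{r_1,s_1})$-bimodules.

Tensor \eqref{triH} on the left with $(V^{r_2})^*\otimes\tilde U^{s_2}$ and on the right with $\tilde V^{r_1}\otimes(U^{s_1})^*$. By \eqref{homs} and its mirror image, the target becomes $1_{r_2,s_2}\cS1_{r_1,s_1}$. The restriction of $V^{i+r}$ to $H_i\otimes H_r$ is $V^i\otimes V^r$, and similarly for the other three modules. So the source becomes $\bigoplus N_i^-\otimes\cS^0_{r,s}\otimes N_j^+$. Finally, $\alpha^{(i+r)}$ consists of $\alpha^{(r)}$ followed by $i$ more copies of $\alpha$, and similarly for $\alpha',\beta,\beta'$. Hence the resulting isomorphism is the multiplication map \eqref{tri} followed by $\cQ\to\cS$.
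\end{proof}

\begin{cor}\label{simples}
Taking the lowest nonzero graded component is a bijection from the isomorphism classes of simple objects of $\Pol_k(U,V)$ to those of simple modules over the algebras $\cS^0_{r,s}$, $r,s\ge0$.
\end{cor}

\begin{proof}
Let $I$ be the ideal of $\cS$ generated by the $1_{r',s'}$ with $r'<r$. As \eqref{tri} is bijective, $1_{r,s}I1_{r,s}$ is the sum of the summands with $i=j>0$. So $1_{r,s}(\cS/I)1_{r,s}\cong\cS^0_{r,s}$. The simple modules over this corner correspond to the simple $\cS/I$-modules that are not killed by $1_{r,s}$.
\end{proof}

Now suppose that $A=\kk=\C$ and $q$ is not a root of unity. Grade the algebra $\bU_k(m,n)$ of Remark~\ref{standard} by $\deg F=1$ and $\deg E=-1$. By a \emph{twist}, we mean an automorphism of the form
\[
    D^\pm\mapsto c^\pm g_UD^\pm,\qquad K^\pm\mapsto c^\pm g_VK^\pm,\qquad F\mapsto g_VFg_U^{-1},\qquad E\mapsto E,
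\]
for invertible $c^\pm\in\C[[w^{\mp1}]]$ and invertible constant diagonal matrices $g_U,g_V$.

\begin{cor}\label{scope}
Let $M=\bigoplus_{i\ge0}M_i$ be a simple graded $\bU_k(m,n)$-module with $0<\dim M_0<\infty$. Then some twist of $M$ is a polynomial module, for a suitable $t$ and a suitable character of $\BB$.
\end{cor}

\begin{proof}
By \eqref{R2} and \eqref{R4}, $M_0$ is a simple module over the Levi subalgebra, and it determines $M$. It is an outer tensor product of finite-dimensional simple modules over the RTT quantum loop algebras of $\mathfrak{gl}_m$ and $\mathfrak{gl}_n$. Up to multiplying the generating matrix by scalar series and a diagonal matrix, such a module is determined by its Drinfeld polynomials \cite[\S3]{GM}. All Drinfeld polynomials occur in subquotients of tensor products of vector evaluation modules, and also of their duals. By Lemmas~\ref{Krel} and~\ref{Dhat}, these tensor products are the modules over $\cS_r$ and $\cS'_s$ arising from principal series modules over the affine Hecke algebra.

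So, after a twist, $M_0$ is a simple $\cS_r\otimes\cS'_s$-module on which $D^\pm=\gamma^\pm\hat D^\pm$ for scalar series $\gamma^\pm$. Rescaling $g_U$, we may assume that the leading coefficients of $\gamma^+$ and $\gamma^-$ are $t$ and $t^{-1}$ for some $t$. By \eqref{psi}, there is a character of $\BB$ with $\psi^\pm\mapsto(\gamma^\pm)^{-1}$. Corollary~\ref{simples} now provides a simple polynomial module with lowest component $M_0$, and it must be $M$.
\end{proof}

\section{The stable limit and generalized cyclotomic quotients}\label{sec:stable}

To finish, we let the rank grow. Write $\cH\Mod$ for the category of linear functors from $\cH$ to vector spaces. These extend uniquely to the Karoubi envelope, so Theorem~\ref{main} gives a functor
\[
    \Phi\colon\cH\Mod\to\Pol_k(U,V),\qquad M\mapsto\bigoplus_{r,s}M(X_{r,s}).
\]
It is restriction to a full subcategory. Hence it is exact and has a fully faithful left adjoint, and it identifies $\Pol_k(U,V)$ with a Serre quotient of $\cH\Mod$.

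Fix nonzero admissible Hecke modules $U_1,V_1$ that are free over $A$, and let $U_n,V_n$ be the sums of $n$ copies of them. By \eqref{induced}, the symmetric powers for $U_n,V_n$ split into \emph{weight summands}, according to the number of times each copy is used. Those not using the $n$-th copies are the symmetric powers for $U_{n-1},V_{n-1}$. So $\cS(U_{n-1},V_{n-1})$ is an idempotent truncation of $\cS(U_n,V_n)$. By Theorem~\ref{main}, passing to the corresponding weight spaces is a functor $\Pol_k(U_n,V_n)\to\Pol_k(U_{n-1},V_{n-1})$.

\begin{theo}\label{stable}
The functors $\Phi$ induce an equivalence $\cH\Mod\simeq\varprojlim_n\Pol_k(U_n,V_n)$.
\end{theo}

\begin{proof}
By Theorem~\ref{main}, the limit is the category of modules over $\bigcup_n\cS(U_n,V_n)$. These are the linear functors on the full subcategory consisting of all weight summands of all $X_{r,s}$, for all $n$. If $n\ge r$, then \eqref{induced} shows that $V_n^r$ has the nonzero free summand $H_r\otimes_{A^{\otimes r}}V_1^{\otimes r}$. So $\up^r\down^s$ is a summand of $X_{r,s}$ once $n\ge r,s$. By \eqref{gen}, our subcategory has the same additive Karoubi envelope as $\cH$, hence the same modules.
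\end{proof}

\begin{cor}\label{symm}
The category $\varprojlim_n\Pol_k(U_n,V_n)$ has the following properties.
\begin{enumerate}
    \item Up to equivalence, it does not depend on $U_1$ and $V_1$.
    \item It is a bimodule category over $\Heis_k(A;z,t)$.
    \item It is equivalent to the category defined in the same way from $(-k,t^{-1})$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate. For (b), an object $Y$ acts on $\cH\Mod$ by $M\mapsto M(-\otimes Y)$ and by $M\mapsto M(Y\otimes-)$. For (c), compose the isomorphism $\Heis_k(A;z,t)\cong\Heis_{-k}(A;z,t^{-1})^{\mathrm{op}}$ of \cite[Th.~4.2]{BSW} with the duality functor. This gives an isomorphism of linear categories $\Heis_k(A;z,t)\cong\Heis_{-k}(A;z,t^{-1})$.
\end{proof}

For $A=\kk$, taking $U_1$ to have $R=q^{-1}$ or $R=-q$ in (a) compares the $R$-matrices of $\mathfrak{gl}_{n+n}$ and $\mathfrak{gl}_{n|n}$. This is the super duality mentioned in the introduction.

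Let $f,g\in Z(A)[w]$ be monic polynomials with constant terms in $\kk^\times$, such that $\deg g-\deg f=k$ and $f(0)=t^2g(0)$. By \cite[Lem.~8.2]{BSW}, the \emph{generalized cyclotomic quotient} $\cH(f|g)$ is the quotient of $\cH$ by the left tensor ideal imposing the relations $g(y)=0$ on $\down$ and $\psi^\pm(w)=t^{-1}f(w)/g(w)$ on $\one$.

\begin{theo}\label{trunc}
Under the equivalence of Theorem~\ref{stable}, the $\cH(f|g)$-modules correspond to the systems of polynomial modules on which
\[
    \psi^\pm(w)=t^{-1}f(w)/g(w)\qquad\text{and}\qquad f(w)D^+(w)=f(w)D^-(w).
\]
The second condition says that $f(w)D^\pm(w)$ are one and the same polynomial in $w$.
\end{theo}

\begin{proof}
The conditions on $\psi$ match, so assume that they hold for an $\cH$-module $M$. Then $fD=tg\hat D$ on $\Phi(M)$. The two expansions of $\phi_w(y)$ differ by $\sum_{i\in\Z}y^iw^{-i}$. So \eqref{Dform} gives
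\[
    g(w)\big(\hat D^-(w)-\hat D^+(w)\big)^t=-z\sum_{i\in\Z}\alpha''\,g(y)y^i\,\beta''\,w^{-i},
\]
where $y$ is the dot on the rightmost string. This acts as zero if $M$ is an $\cH(f|g)$-module.

Conversely, suppose that $M$ kills the entries of $\alpha''g(y)\beta''$ for every $n$. Then it kills the entries of $(\beta''\alpha'')g(y)(\beta''\alpha'')$, which are endomorphisms of $X_{r,s}\down$. Take all four legs in the $n$-th copy of $U_1^*$, and restrict to the summand of $X_{r,s}$ that does not use this copy. On that summand, the entries of $\beta''$ for the $n$-th copy vanish for weight reasons, and the corresponding diagonal block of $L''$ is the identity by \eqref{ba}. So \eqref{ba} shows that the chosen entries of $\beta''\alpha''$ are the tokens $\sum_b\xi(bv)b^\vee$ on the last string, for $v\in U_1$ and $\xi\in U_1^*$. As $U_1$ is free, these span $A$. Thus $M$ kills $g(y)$ on $Y\down$ for every weight summand $Y$. By the proof of Theorem~\ref{stable}, the same is then true for every object $Y$ of $\cH$.
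\end{proof}

\end{document}
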